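\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{application}[theorem]{Application}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pe}{\mathbf{P}(\mathcal{E})}
\newcommand{\Ope}{\mathcal{O}_{\mathbf{P}(\mathcal{E})}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\begin{document}

\title[Okounkov bodies of prescribed volume]{Okounkov bodies of prescribed volume on projectivizations of toric vector bundles}
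\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the projectivization of a rank two toric vector bundle, every line bundle has rational volume. We show that in higher rank the volume of $\Ope(1)$ can be any positive element of the ring generated by the series $\sum_n\int_S A(n,y)/B(n,y)\,dy$, where $S$ is a compact semialgebraic set and $A$ and $B$ are polynomials satisfying a simple convergence condition. In particular, Euler's constant, $\log\pi$ and all positive real periods are volumes of toric vector bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The volume of a line bundle $L$ on an $N$-dimensional projective variety $Y$ is
\[
\vol(L)=\lim_{m\to\infty}\frac{h^0(Y,L^{\otimes m})}{m^N/N!}.
\]
When $L$ is big, R.~Lazarsfeld and M.~Musta\c{t}\u{a} showed in \cite{LM} that $\vol(L)/N!$ is the Euclidean volume of the Okounkov body of $L$ with respect to any flag. An explicit description of Okounkov bodies on a class of varieties must therefore account for all the volumes that occur in that class.

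For the projectivization $\pe$ of a rank two toric vector bundle, such a description was given by J.~L.~Gonz\'alez in \cite{Gonzalez}. The global Okounkov body is a rational polyhedral cone, and so all volumes are rational, as they are on toric varieties. The spaces of sections are still given by linear algebra in higher rank, but Gonz\'alez, M.~Hering, S.~Payne and H.~S\"u\ss{} proved in \cite{GHPS} that the pseudoeffective cone need not be polyhedral. This leaves the question of how complicated the volumes can be.

Let us recall the work on volumes of arbitrary varieties that is closest to ours. Irrational volumes arise from a construction of S.~D.~Cutkosky \cite{Cutkosky}, which uses split projective bundles over abelian surfaces (see \cite[\S 2.3]{PAG}). A.~K\"uronya, V.~Lozovanu and C.~Maclean proved in \cite{KLM} that the volumes form a countable set containing transcendental numbers. They asked whether every nonnegative algebraic number is a volume, and whether every volume is a period in the sense of M.~Kontsevich and D.~Zagier \cite{KZ}. C.~Borntr\"ager and M.~Nickel \cite{BN} extended Cutkosky's construction to obtain $\pi$ and a large class of algebraic numbers.

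In this paper we prescribe volumes in a ring that contains the periods, using only toric vector bundles. We call a real number a \emph{series of periods} if it has the form
\begin{equation}\label{series}
\sum_{n=0}^{\infty}\int_S\frac{A(n,y)}{B(n,y)}\,dy.
\end{equation}
Here $S\subseteq\R^l$ is a compact semialgebraic set defined over $\Q$, and $A,B\in\Q[n,y]$. We require that $B$ be monic in $n$ and have no zero on $\Z_{\ge0}\times S$, and that $\deg_nA\le\deg_nB-2$. Let $\cR$ be the subring of $\R$ generated by these numbers.

\begin{theorem}\label{main}
For every positive $\omega\in\cR$ there are a smooth projective toric variety $X$ and a toric vector bundle $\mathcal E$ on $X$ such that
\[
\vol\big(\Ope(1)\big)=\omega .
\]
One can take $\mathcal E$ to be the direct sum of a line bundle and of bundles of rank three.
\end{theorem}

The ring $\cR$ contains every real period, hence every real algebraic number. It also contains Euler's constant $\gamma$, which is expected not to be a period \cite{KZ}, as well as $\log\pi$ and $\pi\coth\pi$. We do not determine the set of all volumes, and the rank and the dimension in our construction depend on $\omega$. However, transcendental volumes occur already in rank three over a toric surface (Example \ref{rankthree}), so the rationality found in \cite{Gonzalez} stops exactly at rank two.

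We take from \cite{GHPS} the idea of imposing multiplicities at points by means of Klyachko filtrations. Integrating over a slice of a circular nef cone is Cutkosky's idea. Together they produce integrals of log-concave functions over convex sets. The main difficulty is to obtain from these an arbitrary signed integral over a nonconvex set, with no error term.

The paper is arranged as follows. In \S\ref{s.review} we collect what we need about toric vector bundles and periods. In \S\ref{s.surfaces} we compute two volume functions on blow-ups of the plane. One has a circular boundary and will produce periods, and the other has infinitely many chambers and will produce series. In \S\ref{s.weights} we show that integrals of products of these functions are volumes of toric vector bundles. We prove Theorem \ref{main} in \S\ref{s.proof}, and we close with some examples in \S\ref{s.examples}.

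\section{Toric vector bundles and periods}\label{s.review}

In this section we fix notation and state the results that we use. Varieties are defined over an algebraically closed field $k$ of characteristic zero. Polynomials, affine functions, boxes, polytopes and semialgebraic sets in real vector spaces are always defined over $\Q$. We write $a_+=\max(a,0)$.

\subsection{Sections of toric vector bundles}
By Klyachko's theorem \cite{Klyachko}, a toric vector bundle $\mathcal E$ amounts to a vector space $E$ with a decreasing filtration $E^\rho(\bullet)$ for each ray $\rho$ of the fan, subject to a compatibility condition on each cone. For a smooth cone, the condition says that the filtrations of its rays are split by a common basis.

We describe a filtration by giving integer \emph{weights} to the vectors of a basis, so that $E^\rho(i)$ is spanned by those of weight at least $i$. We call it \emph{trivial} if all the weights are equal. The space $(\Sym^mE)^\rho(i)$ is spanned by the monomials of total weight at least $i$. If $v_\rho$ is the primitive generator of $\rho$, then
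\begin{equation}\label{sections}
H^0\big(\pe,\Ope(m)\big)=\bigoplus_{u}\ \bigcap_\rho\ (\Sym^mE)^\rho(\langle u,v_\rho\rangle),
\end{equation}
where $u$ runs over the character lattice (see \S 2.2 and Corollary 3.5 in \cite{Gonzalez}).

\begin{lemma}\label{fan}
Let $v_\rho$ be finitely many distinct primitive vectors in a lattice, each equipped with a filtration of $E$. Assume that the vectors $u/m$ indexing the nonzero summands on the right of \eqref{sections}, for $m\ge1$, form a bounded set. Then \eqref{sections} holds for all $m\ge1$ for some toric vector bundle $\mathcal E$ on a smooth projective toric variety.
\end{lemma}

\begin{proof}
Take a smooth projective fan containing the given rays. After star subdivisions of two-dimensional cones, no cone contains two of them. Give every other ray a trivial filtration. Each cone then carries at most one nontrivial filtration, so the compatibility condition holds. If the trivial filtrations have large enough weights, they do not affect \eqref{sections}.
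\end{proof}

\subsection{Periods}
A real period is the value of an absolutely convergent integral of a rational function with rational coefficients over a semialgebraic set. The real periods form a $\Q$-algebra $\cP$. It contains the integrals of bounded semialgebraic functions over bounded semialgebraic sets, and the numbers $\zeta(2),\zeta(3),\dots$ (see \cite{KZ}).

By a theorem of J.~Viu-Sos \cite[Theorem 1.1]{ViuSos}, every real period is, up to sign, the volume of a compact semialgebraic set. The theorem is stated with real algebraic coefficients, which define the same sets by quantifier elimination. Taking $A=1$ and $B=(n+1)(n+2)$ in \eqref{series}, we see that $\cP\subseteq\cR$.

The following lemma lets us assume that an integrand vanishes to high order along the boundary of its domain. Its proof is the classical argument of I.~N.~Bernstein \cite{Bernstein}.

\begin{lemma}\label{bernstein}
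Let $T\subseteq\R^l$ be a bounded set defined by sign conditions on nonzero polynomials $f_1,\dots,f_e$, and let $F=(f_1\cdots f_e)^2$. For each integer $K\ge0$ there is a differential operator $\mathcal D$ with polynomial coefficients such that
\[
\int_T\varphi=\int_TF^K\,\mathcal D\varphi
\]
for every function $\varphi$ that is smooth near the closure of $T$.
\end{lemma}

\begin{proof}
There is an identity $\mathcal D(s)F^{s+1}=b(s)F^s$, in which $\mathcal D(s)$ is a differential operator with coefficients in $\Q[y,s]$, and the roots of $b\in\Q[s]$ are negative rational numbers \cite{Bernstein,Kashiwara}. The characteristic function $1_T$ is locally constant on $\{F\neq0\}$. Hence $1_TF^{s+1}$ has as many continuous derivatives as we wish when $\operatorname{Re}s$ is large, and integration by parts gives
\[
b(s)\int_TF^s\varphi=\int_TF^{s+1}\,\mathcal D(s)^*\varphi .
\]
Both sides are holomorphic for $\operatorname{Re}s>0$ and continuous as $s\to0^+$. Now apply the identity for $s=0,1,\dots,K-1$.
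\end{proof}

\section{Volumes on two rational surfaces}\label{s.surfaces}

In this section we introduce two functions $f$ and $h$, and realize them as volume functions on blow-ups of $\mathbf P^2$. We then compute the Laplace transform of $h$.

\subsection{The functions $f$ and $h$}
Both functions are defined on the half-space $\{\xi=(t,x,w)\in\R^3\mid t\ge0\}$. The first is
\[
f(t,x,w)=(tw-x^2)_+ .
\]
For the second, put $g_n=(1,n,n^2)$ for $n\in\Z$, and $g_\infty=(0,0,1)$. Every point with $t>0$ can be written as $ag_n+bg_{n+1}+cg_\infty$ with $a,b\ge0$, and we set
\begin{equation}\label{h}
h(ag_n+bg_{n+1}+cg_\infty)=2c_+^2-(c-a)_+^2-(c-b)_+^2 .
\end{equation}
The formulas for consecutive $n$ agree where both apply. We set $h=0$ for $t=0$. The functions $f$ and $h$ are homogeneous of degree two, and invariant under the maps
\[
\sigma_s(t,x,w)=(t,\ x+st,\ w+2sx+s^2t),\qquad s\in\Z .
\]

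Identify the smooth locus of a nodal plane cubic with $k^*$, using a flex as the origin. Let $p_1,\dots,p_{10}$ be the points corresponding to the first ten primes. For $r=9,10$, let $S_r$ be the blow-up of $\mathbf P^2$ at $p_1,\dots,p_r$. We denote the class of a line by $H$, the exceptional curves by $e_i$, and the strict transform of the cubic by $C$, so that $C\sim-K_{S_r}$.

Since the primes are multiplicatively independent, the restriction $\operatorname{Pic}S_r\to\operatorname{Pic}C$ is injective. Hence every irreducible curve $\Gamma\ne C$ has $\Gamma\cdot C\ge1$. By adjunction $\Gamma^2\ge-1$, and if $\Gamma^2=-1$ then $\Gamma\cdot C=1$.

\begin{definition}\label{model}
A \emph{model} of $f$ or of $h$ is a rational linear map
\[
D=dH-\sum_{i=1}^r\alpha_ie_i\colon\R^3\longrightarrow N^1(S_r)_\R
\]
such that $\vol\circ D$ is a positive rational multiple of the given function on $\{t\ge0\}$, and such that the linear forms $d$ and $\alpha_i$ satisfy:
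\begin{itemize}
\item[\textbf{(a)}] $d(g_\infty)\neq0$;
\item[\textbf{(b)}] any two of $t,\alpha_1,\dots,\alpha_r$ are linearly independent modulo $d$.
\end{itemize}
\end{definition}

Conditions (a) and (b) will let us place different filtrations on different rays. The geometry in the next proposition is well known. See \cite{deFernex,Friedman} for the circular cone on $S_{10}$, and \cite{Nagata} for the $(-1)$-curves on $S_9$.

\begin{proposition}\label{models}
Both $f$ and $h$ have models.
\end{proposition}

\begin{proof}
For $f$ we use $S_{10}$, where $C^2=-1$ and $C^\perp$ has signature $(1,9)$. Let $D\in C^\perp$ lie in the closed positive cone, that is, $D^2\ge0$ and $D\cdot H\ge0$. We claim that $D$ is nef. It is nonnegative on $C$ and on every curve of nonnegative square. If $\Gamma$ is any other irreducible curve, then $(\Gamma+C)^2=0$, and so $D\cdot\Gamma=D\cdot(\Gamma+C)\ge0$.

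The quadric cone of isotropic vectors in $C^\perp$ contains $C+e_{10}$, so its rational points are Zariski dense. Choose a general rational isotropic $F\in C^\perp$ with $F\cdot H>0$, and let $t$ be the linear form $D\mapsto D\cdot F$. On $C^\perp$, any two of $t,\alpha_1,\dots,\alpha_{10}$ are independent modulo $d$. As $d(F)\ne0$, this remains true on the span $V$ of $F$ and two general rational vectors.

The space $V$ has signature $(1,2)$. It has a rational basis $G,\beta,F$ with $G^2=G\cdot\beta=F\cdot\beta=0$, $G\cdot F=1$ and $\beta^2=-2\kappa<0$. The class $D=tG+x\beta+\kappa wF$ has square $2\kappa(tw-x^2)$. If $t>0$ and $D^2\ge0$, then $D$ is nef and $\vol(D)=D^2$. If $D^2<0$, then $D$ is negative on some class in the closed positive cone of $V$, and $\vol(D)=0$. Thus $D$ is a model of $f$.

For $h$ we use $S_9$, where $C$ is nef and $C^2=0$. Writing $(d;\alpha_1,\dots,\alpha_9)$ for $dH-\sum\alpha_ie_i$, we put
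\begin{gather*}
G=(54;19,17,21,18,19,17,20,16,14),\qquad \beta=(10;4,4,4,3,3,3,3,3,3),\\
D(t,x,w)=tG+x\beta+wC .
\end{gather*}
Then $d=54t+10x+3w$, and the forms $3\alpha_i-d$ are
\begin{equation}\label{nine}
3t+2x,\ \ -3t+2x,\ \ 9t+2x,\ \ -x,\ \ 3t-x,\ \ -3t-x,\ \ 6t-x,\ \ -6t-x,\ \ -12t-x .
\end{equation}
So (a) and (b) hold. We have $G^2=-1$, $G\cdot C=1$, $\beta^2=-2$ and $\beta\cdot G=\beta\cdot C=0$. The classes $G_n=D(g_n)$ therefore satisfy
\[
G_n\cdot C=1,\qquad G_n\cdot G_m=(n-m)^2-1 .
\]
By Riemann--Roch $G_n$ is effective, so $G_n\sim\Gamma+jC$ with $\Gamma\ne C$ irreducible and $j\ge0$. From $\Gamma^2=-1-2j$ we get $j=0$. Thus $G_n$ and $G_{n+1}$ are disjoint $(-1)$-curves.

Now consider $D=aG_n+bG_{n+1}+cC$ with $a,b\ge0$. If $c<0$, then $D$ is negative on the nef class $G_n+G_{n+1}+C$, and $\vol(D)=0$. If $c\ge0$, the positive part of its Zariski decomposition is $\min(a,c)G_n+\min(b,c)G_{n+1}+cC$, whose square is \eqref{h}.
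\end{proof}

\subsection{The Laplace transform of $h$}
For $\lambda=(\lambda_0,\lambda_1,\lambda_2)\in\R^3_{>0}$, we write $q_n=\lambda\cdot g_n=\lambda_0+\lambda_1n+\lambda_2n^2$ and
\[
\widehat h(\lambda)=\int_{\R^3_{\ge0}}h(\xi)e^{-\lambda\cdot\xi}\,d\xi,\qquad Z(\lambda)=\sum_{n\ge0}\frac1{q_n}.
\]
We also put
\[
\Sigma=\{\xi\in\R^3_{\ge0}\mid t+2x+w\le1\},\qquad \Omega=(1,2,1)+\R^3_{\ge0}.
\]
Since $h$ is homogeneous, integration along rays gives
\begin{equation}\label{beta}
\int_{\Sigma\cap\{\lambda\cdot\xi\le1\}}h(\xi)\,\xi^\nu(1-\lambda\cdot\xi)^K\,d\xi=\frac{K!}{(K+|\nu|+5)!}\,(-\partial)^\nu\widehat h(\lambda)
\end{equation}
for each $\lambda\in\Omega$, each multi-index $\nu$ and each integer $K\ge0$.

Let $\cF$ be the $\Q$-vector space spanned by the functions $g\,\partial^\nu\widehat h$, with $g$ a polynomial, and by the rational functions over $\Q$ that have no pole on $\Omega$. It is stable under differentiation and under multiplication by polynomials.

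\begin{lemma}\label{laplace}
\textbf{\upshape(a)} The function $Z$ belongs to $\cF$.

\textbf{\upshape(b)} For every polynomial $g$, the integral $\int_\Sigma gh$ is a period.
\end{lemma}

\begin{proof}
The vectors $g_n,g_{n+1},g_\infty$ form a basis of $\Z^3$. Integrating \eqref{h} over the cones that they span, we get
\[
\widehat h=\frac2{\lambda_2^3}\sum_{n\ge0}\Big(\frac2{q_nq_{n+1}}-\frac1{(q_n+\lambda_2)q_{n+1}}-\frac1{q_n(q_{n+1}+\lambda_2)}\Big).
\]
Since $q_n+q_{n+2}=2(q_{n+1}+\lambda_2)$, this can be regrouped as
\begin{equation}\label{hhat}
\widehat h=\frac4{\lambda_2^3}\sum_{n\ge0}\Big(\frac1{q_nq_{n+1}}-\frac1{q_nq_{n+2}}\Big)-\frac2{\lambda_2^3(q_0+\lambda_2)q_1}.
\end{equation}
Put $\delta=\lambda_1^2-4\lambda_0\lambda_2$ and $q_n'=\lambda_1+2\lambda_2n$. One checks the identity
\begin{equation}\label{partial}
\frac{\lambda_2^2j^2-\delta}{q_nq_{n+j}}=\lambda_2\Big(\frac1{q_n}+\frac1{q_{n+j}}\Big)+\frac1j\Big(\frac{q'_{n+j}}{q_{n+j}}-\frac{q'_n}{q_n}\Big).
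\end{equation}
Summing it over $n\ge0$ for $j=1,2$, we find that
\[
(\lambda_2^2-\delta)(4\lambda_2^2-\delta)\,\widehat h-24Z
\]
is a rational function with no pole on $\R^3_{>0}$. This proves (a).

For (b), by \eqref{beta} with $K=0$, it suffices to consider the derivatives of $\widehat h$ at $(1,2,1)$. There $q_n=(n+1)^2$. By \eqref{hhat}, each derivative is a rational number plus a convergent sum $\sum_{n\ge0}R(n)$, where $R\in\Q(n)$ has poles only at negative integers. Partial fractions express this sum as a rational combination of $1,\zeta(2),\zeta(3),\dots$.
\end{proof}

\section{Admissible weights and toric vector bundles}\label{s.weights}

The goal of this section is to turn the problem into one about integrals over polytopes.

\begin{definition}\label{admissible}
An \emph{admissible weight} is a function of the form
\[
W=\kappa\prod_i\varphi_i\prod_{j=1}^JF_j(t_j,x_j,w_j)
\]
on a full-dimensional polytope $\Pi\subseteq\R^l$, $l\ge1$, whose \emph{mass} $\int_\Pi W$ is positive. Here $\kappa\in\Q_{>0}$, the $\varphi_i$ are affine functions that are nonnegative on $\Pi$, and each $F_j$ is $f$ or $h$. The functions $t_j,x_j,w_j$ are affine and linearly independent, and $t_j\ge0$ on $\Pi$. Finally, $w_j$ does not lie in the span of $1$, $t_j$, $x_j$ and the functions $t_i,x_i,w_i$ with $i<j$.
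\end{definition}

A product of admissible weights in separate variables is admissible. An admissible weight remains admissible when we add variables and impose further affine inequalities, provided that the new domain is a polytope and the mass is positive.

\begin{proposition}\label{realization}
Let $W$ be an admissible weight. There is an integer $N$ such that every positive rational multiple of the mass of $W$ equals $\vol(\Ope(1))$, for some toric vector bundle $\mathcal E$ on a smooth projective toric variety with $\dim\pe=N$. The bundle $\mathcal E$ is the direct sum of a line bundle and of $J$ bundles of rank three.
\end{proposition}

\begin{proof}
We can assume that $\kappa=1$. We can also remove each factor $\varphi_i$ by adding a variable that ranges over $[0,\varphi_i]$.

We pass to the cone over $\{1\}\times\Pi$ in $V=\R\times\R^l$, and call the new coordinate $t_0$. Affine functions become linear forms on $V$, and $W$ becomes a homogeneous function. Let $\Pi_\epsilon$ be the part of the cone where $t_0\le\epsilon$. For $\epsilon\in\Q_{>0}$, the integral of $W$ over $\Pi_\epsilon$ is a positive rational multiple of the mass. Let $\Phi_0$ consist of $t_0$ and of the linear forms defining the facets of the cone. These forms are pairwise linearly independent.

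\emph{Step 1: the choice of models.} For each $j$ we choose a model of $F_j$ and compose it with $\sigma_{s_j}$, for some $s_j\in\Z$, and with the map $(t_j,x_j,w_j)\colon V\to\R^3$. We obtain a linear map
\[
D_j=d_jH-\sum_i\alpha_{ji}e_i
\]
on $V$, whose volume is a positive rational multiple of $F_j(t_j,x_j,w_j)$ on the cone. We claim that for suitable $s_j$, the forms in $\Phi_0$ and all the $\alpha_{ji}$ are pairwise linearly independent modulo $d_1,\dots,d_J$.

We choose $s_J,s_{J-1},\dots,s_1$ in this order. When we choose $s=s_j$, we work modulo $d_{j+1},\dots,d_J$. By induction, the set $\Phi$ consisting of $\Phi_0$ and of the $\alpha_{j'i}$ with $j'>j$ is pairwise independent in this quotient. By Definition \ref{model}(a), each $d_{j'}$ involves $w_{j'}$. The last condition in Definition \ref{admissible} then shows that the $d_{j'}$ are independent, and that $U=\langle t_j,x_j,w_j\rangle$ injects into the quotient. There are three kinds of pairs to consider.
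\begin{itemize}
\item Two forms $\varphi,\varphi'\in\Phi$ become dependent only if $d_j\in\langle\varphi,\varphi'\rangle$. As $s$ varies, $d_j$ describes a polynomial curve that spans the three-dimensional space $U$, by \ref{model}(a). So this excludes finitely many $s$.
\item A form $\varphi\in\Phi$ and $\alpha_{ji}$ become dependent only if $\varphi\in\langle d_j,\alpha_{ji}\rangle$. This means that $\varphi\in U$ and $\varphi(\sigma_{-s}z)=0$, where $z\in\R^3$ spans the common kernel of the forms $d$ and $\alpha_i$ of the model. By \ref{model}(b) we have $t(z)\neq0$, so the polynomial curve $s\mapsto\sigma_{-s}z$ spans $\R^3$. Again this excludes finitely many $s$.
\item Two of the forms $\alpha_{ji}$ are independent modulo $d_j$ for every $s$, by \ref{model}(b).
\end{itemize}
This proves the claim.

\emph{Step 2: the filtrations.} Complete $\mathbf d=(d_1,\dots,d_J)$ to a system of rational coordinates $(\mathbf d,z)$ on $V$, with $z\in\R^n$. Choose $\epsilon$ so that $\sum d_j\le1$ on $\Pi_\epsilon$. Let $E=k\oplus E_1\oplus\dots\oplus E_J$, where each $E_j$ is a copy of $H^0(\mathbf P^2,\mathcal O(1))$. Then
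\[
\Sym^mE=\bigoplus_{\mathbf d\in\Z^J_{\ge0},\ \sum d_j\le m}\ \bigotimes_j\Sym^{d_j}E_j .
\]
On the summand of multidegree $\mathbf d$ we impose the conditions
\[
\varphi(\mathbf d,z)\ge0,\qquad t_0(\mathbf d,z)\le\epsilon m,\qquad \mult_{j,p_i}\ge\alpha_{ji}(\mathbf d,z).
\]
Here $\varphi$ runs over the facets of the cone, and $\mult_{j,p_i}$ is the multiplicity at $p_i$ in the $j$-th factor.

Each of these conditions says that a total weight is at least $\langle z,v\rangle$, for some rational vector $v$ and some rational weights on a basis of $E$ adapted to its decomposition. For a multiplicity condition, we use a basis of $E_j$ in which two vectors vanish at $p_i$. By Step 1, the vectors $v$ are pairwise linearly independent. We rescale each condition so that $v$ is a primitive integer vector. We then substitute $z=u/B$ and multiply by $B$, where the positive integer $B$ clears the denominators of all the weights. In this way we obtain filtrations on distinct rays, and the right side of \eqref{sections} has dimension
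\[
\sum_{(\mathbf d,u/B)\in m\Pi_\epsilon}\ \prod_jh^0\big(\lfloor D_j(\mathbf d,u/B)\rfloor\big),\qquad(\mathbf d,u)\in\Z^J\times\Z^n .
\]
Note that the terms with some $d_j<0$ vanish, and that a negative $\alpha_{ji}$ imposes no condition on either side.

If integral classes $L_m$ on $S_r$ satisfy $L_m/m\to D$, then $2h^0(L_m)/m^2\to\vol(D)$. This follows from the continuity of the volume, by comparing $D$ with rational classes $D^\pm$ such that $D^+-D$ and $D-D^-$ are ample (see \cite[\S 2.2.C]{PAG}). By dominated convergence, the sum above is asymptotic to $m^{n+3J}$ times a positive rational multiple of the mass of $W$.

\emph{Step 3: the rational factor.} We add two coordinates $u',u''$ to the character lattice. Three more rays with trivial filtrations impose $u'\ge0$, $u''\ge0$ and $u'+pu''\le bm$, for positive integers $p$ and $b$. This multiplies the asymptotic dimension by $m^2b^2/2p$, and $b^2/2p$ can be any positive rational number. Lemma \ref{fan} now gives the required bundle, with $N=n+2+3J$.
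\end{proof}

\section{Prescribing the volume}\label{s.proof}

In this section we prove that every positive element of $\cR$ is the mass of an admissible weight. In \S\ref{ss.means} we introduce a $\Q$-vector space $\cL$ whose positive elements are masses. In \S\ref{ss.linear} we show that $\cL$ contains certain integrals with a change of sign along a hyperplane, and in \S\ref{ss.poly} we replace the hyperplane by any hypersurface. We conclude in \S\ref{ss.end}.

\subsection{Representable numbers}\label{ss.means}
Masses cannot be subtracted, but mean values of affine functions can.

\begin{definition}
A real number is \emph{$\varepsilon$-representable} if it equals $\int_\Pi\tau W$, where $W$ is an admissible weight of mass one on $\Pi$, and $\tau$ is an affine function with $|\tau|\le\varepsilon$ on $\Pi$. We let $\cL$ be the set of real numbers $\omega$ such that, for every $\varepsilon>0$, there is $q\in\Q$ for which $\omega-q$ is $\varepsilon$-representable.
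\end{definition}

Suppose that $s$ is $\varepsilon$-representable, that $s'$ is $\varepsilon'$-representable, and that $c,c'\in\Q$. Taking the product of the two weights, we see that $cs+c's'$ is $(|c|\varepsilon+|c'|\varepsilon')$-representable. Hence $\cL$ is a $\Q$-vector space containing $\Q$.

\begin{lemma}\label{positive}
Every positive $\omega\in\cL$ is the mass of an admissible weight. Every $s\in\cL$ with $|s|<\varepsilon$ is $\varepsilon$-representable.
\end{lemma}

\begin{proof}
If $\omega-q=\int\tau W$, with $W$ of mass one and $|\tau|\le\eta$, then $\omega=\int(q+\tau)W$. Moreover $q+\tau$ differs from $\omega$ by at most $2\eta$ on $\Pi$. Both assertions follow on taking $\eta$ small.
\end{proof}

\subsection{A change of sign along a hyperplane}\label{ss.linear}
We work with weights against which polynomials are easy to integrate.

\begin{definition}
Let $J\ge0$. A \emph{tower of type $J$} is an admissible weight obtained from the weight $h(\xi_1)\cdots h(\xi_J)$ on the product of $\Sigma^J$ with a box, by finitely many steps of the following two kinds.
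\begin{itemize}
\item Add a variable that ranges over an interval.
\item Add a variable $w\in[0,B]$ and multiply by $f(1,\ell,w)=(w-\ell^2)_+$. Here $\ell$ is a nonconstant affine function of the previous variables, and $B>\max\ell^2$ is rational.
\end{itemize}
We put $\cP_0=\Q$, and $\cP_J=\cP$ for $J>0$.
\end{definition}

Let $W$ be a tower of type $J$ and let $g$ be a polynomial. Integrating out the variables in reverse order reduces $\int gW$ to the integral of a polynomial against $\prod h(\xi_j)$ over $\Sigma^J$. By Lemma \ref{laplace}(b),
\begin{equation}\label{moments}
\int gW\in\cP_J .
\end{equation}
For $J>0$, write $\xi_j=(t_j,x_j,w_j)$ and put
\[
\theta=\big(t_1+\dots+t_J-J+\tfrac12\big)_+\in[0,\tfrac12].
\]
Where $\theta>0$, every $t_j$ exceeds $\frac12$, so every $h(\xi_j)$ is given by \eqref{h} with $n=0$. Thus $W$ is semialgebraic there, and the same reduction shows that
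\begin{equation}\label{theta}
\int\theta^igW\in\Q\qquad\text{for all }i\ge1 .
\end{equation}

The next lemma says that, modulo polynomials, a change of sign can be produced by a kernel that is as small as we like.

\begin{lemma}\label{kernel}
Put $L=\ell+s-s'$ on the box $\{(\ell,s,s')\}=[-1,1]\times[0,2]\times[0,4]$. For every $\eta>0$ there is a polynomial $r(\ell,s,s')$, with $|r|\le\eta$ on this box, such that
\[
\int_0^2\!\!\int_0^4r\,L|L|\,ds'\,ds-\ell^8\sgn\ell
\]
is a polynomial in $\ell\in[-1,1]$.
\end{lemma}

\begin{proof}
Let $\Gamma=(\ell-s')_+^8+(-\ell-s)_+^8$. Put $R_0=\Gamma/L^4$ where $\Gamma\neq0$, and $R_0=0$ elsewhere. We have $|L|\ge(\ell-s')_+$ and $|L|\ge(-\ell-s)_+$, so $R_0$ is of class $C^2$ on the box. Also $R_0(\ell,0,0)=\ell^4$. Consider the operator
\[
\mathcal DR=L^{-2}\partial_s\partial_{s'}(L^4R)=-12R+4L(\partial_{s'}R-\partial_sR)+L^2\partial_s\partial_{s'}R .
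\]
Since $\partial_s\partial_{s'}\Gamma=0$, we have $\mathcal DR_0=0$.

Approximate $R_0$ in the $C^2$ norm by a polynomial $R$. After subtracting the small polynomial $R(\ell,0,0)-\ell^4$, we can assume that $R(\ell,0,0)=\ell^4$. Then $r=\mathcal DR$ is as small as we wish, and
\[
r\,L|L|=\partial_s\partial_{s'}(RL^4\sgn L).
\]
The integral is therefore the alternating sum of the values of $RL^4\sgn L$ at the four corners of $[0,2]\times[0,4]$. The corner $(0,0)$ contributes $\ell^8\sgn\ell$. At the other three, $L$ equals $\ell+2$, $\ell-4$ or $\ell-2$, and its sign does not depend on $\ell$.
\end{proof}

The following proposition is the main step of the proof. Its hypothesis is trivially satisfied when $J=0$.

\begin{proposition}\label{kink}
Assume that $\cP_J\subseteq\cL$. Let $W$ be a tower of type $J$, let $g$ be a polynomial and let $\ell$ be an affine function. Then
\[
\omega=\int g\,\ell^8\sgn(\ell)\,W\in\cL .
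\]
\end{proposition}

\begin{proof}
After rescaling $\ell$, we can assume that $|\ell|\le1$ on a box containing the domain of $W$. We add the variables $s\in[0,2]$ and $s'\in[0,4]$ to the tower and to the box, and we put $\Lambda=(\ell+s-s')/5$, so that $|\Lambda|\le1$. Fix $\eta>0$. By Lemma \ref{kernel} and \eqref{moments}, there is a polynomial $\tilde g$ with $|\tilde g|<\eta$ on the box such that
\[
\omega\equiv\tfrac12\int\tilde g\,\Lambda|\Lambda|\,W\pmod{\cP_J}.
\]
Write $\tilde g=\sum c_i\mu_i$ in the Bernstein basis of the box, of large degree. Each $\mu_i$ is a positive rational multiple of a product of affine functions that are nonnegative on the box, and $\sum\mu_i=1$. The coefficients $c_i$ are rational. As the degree grows they approach the values of $\tilde g$ at the grid points uniformly, so we can assume that $|c_i|\le\eta$.

\emph{Step 1: the sign as a mean value.} We add two variables that range over
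\[
\{(y,y')\in[0,1]^2\mid\Lambda\le y+y'\le2+\Lambda\},
\]
and we put $\tau=y+y'-1$, so that $|\tau|\le1$. This region is a square with one corner removed, and the sign of $\Lambda$ decides which corner. We compute
\[
\int dy\,dy'=1-\tfrac12\Lambda^2,\qquad\int\tau\,dy\,dy'=\tfrac12\Lambda|\Lambda|-\tfrac13\Lambda^3 .
\]
The point is that the first integral is a polynomial while the second is not.

Let $W_i$ be the admissible weight $\mu_iW$ on the enlarged polytope. Put $M_i=\int W_i$ and $T_i=\int\tau W_i$. By \eqref{moments},
\begin{equation}\label{MT}
M_i\in\cP_J,\qquad\sum_iM_i\le\int W,\qquad\omega\equiv\sum_ic_iT_i\pmod{\cP_J}.
\end{equation}
We claim that each $T_i$ is congruent modulo $\cP_J$ to an $M_i$-representable number. Granting this, $\omega$ is the sum of an $(\eta\int W)$-representable number and an element of $\cP_J\subseteq\cL$. As $\eta$ is arbitrary, we get $\omega\in\cL$.

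If $J=0$, then $M_i$ is rational. The claim follows by using the weight $W_i/M_i$ and the affine function $M_i\tau$.

\emph{Step 2: making the mass rational.} Suppose that $J>0$, so that $\cP\subseteq\cL$. Let $p$ be a period with $|p|<\frac14$, to be chosen below. By Lemma \ref{positive}, the three periods $p$, $-p$ and $p^2/2$ are $\frac14$-representable. We represent them by weights in three separate sets of variables, with affine functions $\tau_1,\tau_2,\tau_3$. We multiply $W_i$ by these three weights, and we add a variable $v$ with
\[
-\tfrac12+\theta\le v\le\tfrac12 .
\]
These are polyhedral conditions, since $\theta$ is convex and piecewise affine. Put
\[
a=1+\tau_1+v,\qquad b=1+\tau_2-v,\qquad c=1+\tau_3 .
\]
These functions are positive. Finally, we add two variables that range over the hexagon
\[
0\le z\le a+c,\qquad0\le z'\le b+c,\qquad-b\le z-z'\le a,
\]
whose area is $ab+bc+ca$. Let $W_i'$ be the resulting admissible weight.

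The area of the hexagon is affine in each of $\tau_1,\tau_2,\tau_3$. Integrating out the hexagon and the three auxiliary weights therefore gives the factor
\[
(1+p+v)(1-p-v)+2(1+p^2/2)=3-v^2-2pv .
\]
Integrating this over $v$ gives
\[
\kappa-\rho(\theta)-p\,\theta(1-\theta),\qquad\kappa=\tfrac{35}{12},
\]
where $\rho$ is a polynomial independent of $p$, with $\rho(0)=0$. This quantity is at most $\kappa$, its value at $\theta=0$. Hence the mass of $W_i'$ is
\[
M_i'=\kappa M_i-r_0-pr_1\le\kappa M_i,\qquad r_0=\int\rho(\theta)W_i,\quad r_1=\int\theta(1-\theta)W_i .
\]
By \eqref{theta}, the numbers $r_0$ and $r_1$ are rational. Moreover $r_1>0$, because $h$ is positive at interior points of $\Sigma$ arbitrarily close to $(1,0,0)$. We choose $p$ congruent to the period $\kappa M_i/r_1$ modulo $\Q$. Then $M_i'$ is rational.

The weight $W_i'/M_i'$ and the affine function $M_i'\tau/\kappa$ now show that $\kappa^{-1}\int\tau W_i'$ is $M_i$-representable. On the other hand,
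\[
\int\tau W_i'=\kappa T_i-\int\tau\rho(\theta)W_i-p\int\tau\,\theta(1-\theta)W_i .
\]
The last two integrands are bounded and semialgebraic, since they vanish where $\theta=0$. So $\kappa^{-1}\int\tau W_i'\equiv T_i$ modulo $\cP$, and the claim is proved.
\end{proof}

\subsection{A change of sign along a hypersurface}\label{ss.poly}
We say that affine functions have \emph{depth} $0$. A polynomial $P$ has depth at most $e$ if $P(z)=P_1(z,\ell(z)^2)$, for an affine function $\ell$ and a polynomial $P_1$ of depth at most $e-1$ in one more variable. Since $4xy=(x+y)^2-(x-y)^2$, every polynomial has finite depth. Replacing a variable by a rational constant does not increase the depth.

\begin{proposition}\label{depth}
Assume that $\cP_J\subseteq\cL$. Let $W$ be a tower of type $J$, let $g$ be a polynomial and let $P$ be a polynomial of depth at most $e$. Then
\[
\int g\,P^{2e+8}\sgn(P)\,W\in\cL .
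\]
\end{proposition}

\begin{proof}
We use induction on $e$, the case $e=0$ being Proposition \ref{kink}. Write $P(z)=P_1(z,\ell(z)^2)$ as above. If $\ell$ is constant, then $P$ has depth at most $e-1$ and we are done. Otherwise choose a rational $B>\max\ell^2$, and put
\[
G(z,w)=g(z)\,P_1(z,w)^{2e+8}\sgn P_1(z,w).
\]
Taylor's formula gives
\[
G(z,\ell^2)=G(z,B)-(B-\ell^2)\,\partial_wG(z,B)+\int_0^B(w-\ell^2)_+\,\partial_w^2G(z,w)\,dw .
\]
The functions $G$, $\partial_wG$ and $\partial_w^2G$ are polynomial multiples of $P_1^{2e+6}\sgn P_1$. Now integrate against $W$. The induction hypothesis applies to the first two terms, with the polynomial $P_1(z,B)$. It applies to the third term with the polynomial $P_1$ and the tower $(w-\ell^2)_+W$.
\end{proof}

\subsection{Series of periods}\label{ss.end}
A \emph{basic integral of type $J$} is a number
\begin{equation}\label{basic}
\int_Tg\,\prod_{j=1}^J\partial^{\nu_j}\widehat h(\lambda^{(j)})\ d\lambda^{(1)}\cdots d\lambda^{(J)}\,dy,
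\end{equation}
where $T\subseteq\Omega^J\times\R^l$ is a bounded semialgebraic set and $g$ is a polynomial. By the theorem of Viu-Sos, every period is a basic integral of type $0$.

\begin{lemma}\label{reduction}
Every element of $\cR$ is a rational linear combination of basic integrals.
\end{lemma}

\begin{proof}
A product of basic integrals is a basic integral, so it is enough to treat a series \eqref{series}. The complex roots of $B(\cdot,y)$ are bounded for $y\in S$. Removing finitely many terms changes the series by a period. So, after shifting $n$, we can assume that all the roots have real part at most $-1$. Multiplying $A$ and $B$ by $n+1$ if necessary, we can also assume that $\deg_nB=2e$ is even.

Then $B(n,y)=\prod_{i=1}^e\lambda^i(y)\cdot g_n$ is a product of monic real quadratic polynomials in $n$, and their coefficient vectors $\lambda^i(y)$ lie in a bounded subset of $\Omega$. We choose these vectors as semialgebraic functions of $y$. Feynman's formula gives
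\[
\frac1{B(n,y)}=(e-1)!\int_\Delta\frac{d\vartheta}{\big(\sum_i\vartheta_i\lambda^i(y)\cdot g_n\big)^e},
\]
where $\Delta$ is the standard simplex of dimension $e-1$. For $0\le j\le2e-2$, the function $\sum_nn^j/q_n^e$ is a rational multiple of a partial derivative of $Z$ of order $e-1$. By Lemma \ref{laplace}(a) it lies in $\cF$. The series is therefore a sum of integrals
\[
\int_{S'}g(y)\,F(\lambda(y))\,dy,
\]
where $S'$ is a compact semialgebraic set, $g$ is a polynomial, $F\in\cF$, and $\lambda\colon S'\to\Omega$ is bounded and semialgebraic.

Choose an integer $b$ that exceeds every coordinate of every $\lambda(y)$ by at least one, and put $\psi(\mu)=(b-\mu_0)(b-\mu_1)(b-\mu_2)$. Then
\[
F(\lambda)=-\frac1{\psi(\lambda)}\int_{\lambda_0}^b\!\int_{\lambda_1}^b\!\int_{\lambda_2}^bF_1(\mu)\,d\mu,\qquad F_1=\partial_0\partial_1\partial_2(\psi F)\in\cF .
\]
The function $g(y)/\psi(\lambda(y))$ is bounded and semialgebraic. We write its positive and negative parts as lengths of intervals in one more variable. Our integral becomes the difference of two integrals of $F_1(\mu)$ over bounded semialgebraic sets on which $\mu\in\Omega$. By the definition of $\cF$, each of these is a sum of basic integrals of type $1$ and a period.
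\end{proof}

\begin{proposition}\label{inclusion}
We have $\cR\subseteq\cL$.
\end{proposition}

\begin{proof}
We show that if $\cP_J\subseteq\cL$, then every basic integral of type $J$ lies in $\cL$. The case $J=0$ then gives $\cP\subseteq\cL$. So the hypothesis holds for every $J$, and Lemma \ref{reduction} completes the proof.

Consider \eqref{basic}, with $T$ contained in a box $U$ and defined by sign conditions on nonzero polynomials $f_1,\dots,f_e$. Put $P_j=1-\lambda^{(j)}\cdot\xi_j$, and let $\mathcal S$ be the finite set of products of subfamilies of $f_1,\dots,f_e,P_1,\dots,P_J$. Choose $K$ so that every $P\in\mathcal S$ has depth at most $(K-8)/2$.

By Lemma \ref{bernstein}, the integral \eqref{basic} is a sum of integrals of the same form over the same set $T$, in which $g$ is divisible by $(f_1\cdots f_e)^K$. By \eqref{beta}, each of these is a rational multiple of
\[
\int_{\Sigma^J\times U}g\,1_T\prod_{j=1}^Jh(\xi_j)\,\xi_j^{\nu_j}\,P_j^K\,1_{\{P_j>0\}} .
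\]
Outside a set of measure zero, $1_T\prod_j1_{\{P_j>0\}}$ is a function of the signs of the $f_i$ and the $P_j$. It is therefore a rational linear combination of the functions $\sgn P$ with $P\in\mathcal S$. The polynomial part of the integrand is divisible by $P^K$ for each such $P$. By Proposition \ref{depth}, the integral lies in $\cL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{inclusion} and Lemma \ref{positive}, the number $\omega$ is the mass of an admissible weight. Proposition \ref{realization} gives the toric vector bundle.
\end{proof}

\begin{application}
The dimension $N$ in Proposition \ref{realization} does not depend on the rational multiple. So for each positive $\omega\in\cR$ we can also arrange that $\vol(\Ope(1))=N!\,\omega$. The Okounkov body of $\Ope(1)$ then has Euclidean volume exactly $\omega$, for every flag on $\pe$ or on any projective variety mapping birationally onto it. If $\omega$ is irrational, none of the corresponding global Okounkov bodies is a rational polyhedral cone, and the algebra $\bigoplus_mH^0(X,\Sym^m\mathcal E)$ is not finitely generated.
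\end{application}

\section{Examples}\label{s.examples}

We first list some constants to which Theorem \ref{main} applies.

\begin{example}
The definition of Euler's constant, the Wallis product and the partial fraction expansion of the cotangent give
\begin{gather*}
\gamma=\sum_{n\ge1}\int_0^1\frac{y\,dy}{n(n+y)},\qquad\log\frac\pi2=\sum_{n\ge1}\int_0^{1/4}\frac{dy}{n^2-y},\\
\frac{\pi\coth\pi-1}2=\sum_{n\ge1}\frac1{n^2+1}.
\end{gather*}
Since $\log2$ is a period, $\gamma$, $\log\pi$ and $\pi\coth\pi$ are volumes of toric vector bundles. So is every positive value of a polynomial in these numbers with coefficients in $\cP$, for instance $\sqrt[3]2-\gamma$. If $\gamma$ is not a period, as expected, then the question in \cite{KLM} of whether volumes are periods has a negative answer even for toric vector bundles.
\end{example}

The bundles given by the theorem have large rank. In the last example we see that the function $h$ alone gives a transcendental volume in the first case beyond \cite{Gonzalez}.

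\begin{example}\label{rankthree}
Let $E=H^0(\mathbf P^2,\mathcal O(1))$, and let $l_1,\dots,l_9$ be the linear forms in $(t,x)$ listed in \eqref{nine}. On forms of degree $m$ we impose the conditions
\[
3\mult_{p_i}-m\ge l_i(u/B),\qquad u\in\Z^2,
\]
with $B$ sufficiently divisible. As in Proposition \ref{realization}, they define a rank three toric vector bundle $\mathcal E$ on a smooth projective toric surface. Its volume is a positive rational multiple of the integral of $h$ over the plane $54t+10x+3w=1$ with respect to $dt\,dx$, where we put $h=0$ for $t<0$.

By homogeneity, this is a positive rational multiple of $\int h(\xi)e^{-\lambda\cdot\xi}d\xi$ with $\lambda=(54,10,3)$, taken over all of $\R^3$. We use \eqref{hhat} and \eqref{partial}, now summed over all $n\in\Z$, so that there are no boundary terms. We find that $\vol(\Ope(1))$ is a positive rational multiple of
\[
\sum_{n\in\Z}\frac1{3n^2+10n+54}=\frac\pi{\sqrt{137}}\cdot\frac{\sinh\eta}{\cosh\eta+\frac12},\qquad\eta=\frac{2\pi\sqrt{137}}3 .
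\]
The numbers $\pi$ and $e^{\pi\sqrt{137}}$ are algebraically independent by Nesterenko's theorem \cite{Nesterenko}. Hence $\Ope(1)$ has transcendental volume on the rational fourfold $\pe$.
\end{example}

\end{document}
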